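\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\begin{document}

\centerline{\bf Darboux's problem of closed orbits}
\centerline{\bf without analyticity and without circular orbits}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We classify the central Lagrangians of class $C^{1,1}$ whose periodic solutions have positive measure in the phase space. We assume neither analyticity nor anything about the circular orbits. The algebraic relation which Darboux found in 1877 between the force function and the radius of the parallels always holds, possibly in a degenerate form. His metric tensor is not the only possible one: his rational constant may be replaced by this constant plus a Hilbert transform. This gives new smooth systems with open sets of periodic solutions. On an analytic surface the new systems do not occur. In particular, a central force in the plane whose closed orbits have positive measure is the Kepler force or the Hooke force on an annulus.

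\bigskip

{\bf 1. Introduction}

A Keplerian ellipse remains a closed curve when its initial condition is slightly changed. Bertrand [Ber] showed that the only central forces in the plane for which all the bounded orbits are closed are those of Kepler and Hooke.

Darboux [Da1] replaced the plane by a surface of revolution. In the words of Albouy and Zhao ([AlZ], \S 7), his question is to find the central Lagrangians ``having an open set in their phase space filled up with periodic solutions''. He assumed that the data are analytic and that the open set contains a circular orbit. He found that the force function $u$, if it is not constant, may be taken as a coordinate, and that the metric tensor is
$$ds^2=\frac{\mu^2}{2}\frac{\varpi_0''(u)}{\varpi_0^2(u)}du^2+\frac{d\omega^2}{\varpi_0(u)},\qquad \varpi_0(u)=\frac{P(u)}{L(u)}.\eqno(1.1)$$
Here $\omega$ is the longitude, $\mu>0$ is rational, and $P$ and $L$ are polynomials of degrees at most 2 and 1. We call such a $\varpi_0$ a {\it Darboux function} if it is not affine. We call the system on any annulus where $\varpi_0''>0$ and $\varpi_0\neq0$ a {\it Darboux Lagrangian} with parameter $\mu$. The main theorem of [AlZ] (Theorem 9.3, with Theorem 7.5) identifies these Lagrangians, in the Riemannian case, with the Kepler problems in constant curvature and their Darboux inverses.

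Analyticity was removed by Zagryadski\v{\i}, Kudryavtseva and Fedoseev [ZKF] for smooth surfaces without equators. Surfaces with equators are studied in [KF1] and [KF3], and Lorentzian surfaces in [Zag] and [Fed]. In these works, as in the proofs of Bertrand's theorem that we know (e.g.\ [FeK], [OrR]), the orbits assumed to be closed include those near a circular orbit. Such hypotheses say nothing about an open set of eccentric orbits of a non-analytic system.

We answer the question for any open set, and indeed for any set of positive measure. We only assume that the data have Lipschitz derivatives, which is the usual condition for the equations of motion to define a flow. We allow equators and both signatures.

One could expect Darboux's list to remain complete. It does not. Denote by
$$H\eta(v)=\frac1\pi\,{\rm p.v.}\!\int\frac{\eta(x)\,dx}{v-x}$$
the Hilbert transform. Take a small smooth function $\eta$ supported in $[1/r_2,1/r_1]$, where $0<r_1<r_2$. Endow the metric tensor
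$$ds^2=\bigl(1+H\eta(1/r)\bigr)^2dr^2+r^2d\omega^2\eqno(1.2)$$
with the force function $1/r$. Then every orbit with a pericenter below $r_1$ and an apocenter above $r_2$ is closed (see 5.4).

Our main result, Theorem 5.1, shows that this is the general mechanism. {\it If the force function is constant on no annulus, then almost every periodic solution is interior to the set of periodic solutions, and the Lagrangian along it is a Darboux Lagrangian in which $\mu$ has been replaced by $\mu+H\eta$.} If the force function is allowed to be constant on an annulus, there are exactly two more cases: the geodesic flows, and a further family which we reduce to two Abel equations.

Darboux's conclusion is recovered in \S 6 in two situations: when the surface is analytic, and when the periodic solutions surround a circular orbit. The force function is only $C^{1,1}$ in both. In particular {\it Bertrand's theorem is true for any set of orbits of positive measure.}

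The usual expansion at a circular orbit is not available here. We use instead differences of the apsidal angle at an eccentric orbit. They give the mean and the variance of a certain function along the orbit. The variance is zero, and this is Darboux's relation (\S 3). What remains is a linear problem (\S 4). Earlier works are listed in the timeline of \S 7.

\bigskip

{\bf 2. Rosettes and chords}

{\bf 2.1. Definition.} A {\it central Lagrangian} is a Lagrangian $T+U$ on an annulus $I\times\R/2\pi\Z$, where $I$ is an open interval. The force function $U$ depends only on $x\in I$, and the kinetic energy $T$ is given by a metric tensor $E(x)dx^2+d\omega^2/\varpi(x)$, with $E>0$ and $\varpi\neq0$. We always assume that $E$, $\varpi$ and $U$ are of class $C^{1,1}$, i.e., have locally Lipschitz derivatives.

If $\varpi>0$, then $\varpi=1/r^2$, where $2\pi r$ is the length of the parallel. If $\varpi<0$, the surface is Lorentzian. The case $E<0$ is reduced to ours by changing the sign of the Lagrangian.

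We use the radial coordinate $\sigma$ defined by $d\sigma=|\varpi|\sqrt E\,dx$. In the plane, this is the Clairaut-Binet variable $1/r$, up to sign. Then
$$ds^2=\frac{d\sigma^2}{\varpi^2}+\frac{d\omega^2}{\varpi}.\eqno(2.1)$$
The energy $h=T-U$ and the angular momentum $C=\dot\omega/\varpi$ are constant. If $C\neq0$, we set $a=2h/C^2$ and $b=2/C^2$, and the equations of motion become
$$\Bigl(\frac{d\sigma}{d\omega}\Bigr)^2=Y(\sigma),\qquad\frac{d^2\sigma}{d\omega^2}=\frac12Y'(\sigma),\qquad Y=a+bU-\varpi.\eqno(2.2)$$

{\bf 2.2. Definition.} A {\it rosette} is a triple $R=(a,b,J)$, with $b>0$ and $J=[\sigma_-,\sigma_+]$, such that $Y>0$ inside $J$ and the {\it turning points} $\sigma_\pm$ are simple zeros of $Y$. We also call rosettes the solutions of (2.2) which oscillate in $J$. The {\it apsidal angle} is
$$\Theta(R)=\int_JY^{-1/2}d\sigma.$$

The function $\Theta$ is continuous, and a rosette is periodic if and only if $\Theta\in\pi\Q$. The solutions with $C=0$, and the {\it parallel solutions}, on which $\sigma$ is constant, form a set of measure zero. Any other periodic solution is a rosette, since a double zero of $Y$ is an equilibrium of (2.2).

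The rosettes form a surface. Both $(a,b)$ and $(\sigma_-,b)$ are local coordinates on it, and so is $(\sigma_-,\sigma_+)$ wherever $U(\sigma_-)\neq U(\sigma_+)$. The changes of coordinates are $C^1$, so null sets and density points are well defined. Since $(\sigma,\omega,a,b)$ are local coordinates of the phase space wherever $C\dot\sigma\neq0$, a set of rosettes is null if and only if the corresponding subset of the phase space is null. {\it We are thus led to study the level sets of $\Theta$ which have positive measure.}

Consider the plane curve $\gamma(\sigma)=(U(\sigma),\varpi(\sigma))$. A rosette is an arc of $\gamma$ cut off by a straight line. A similar picture is due to H\'enon in the theory of isochrony (see [Hen], [RaP]). Our curve may stop and retrace its steps, and the two ends of the chord may coincide. We first dispose of this last case.

{\bf 2.3. Lemma.} Let $R$ be a rosette such that $U(\sigma_-)=U(\sigma_+)$, with $U$ not constant on $J$. Then, for this fixed $\sigma_-$, the angle $\Theta$ is a strictly convex function of $b$ near $R$. Such rosettes form a null subset of each level set of $\Theta$.

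{\bf Proof.} Let $V=U-U(\sigma_-)$. The quotient $V/Y$ is bounded on $J$. The nearby rosettes with the same $\sigma_-$ have the functions $Y+\epsilon V$ and the same interval $J$. The second derivative of $\Theta$ at $\epsilon=0$ is $\frac34\int_JV^2Y^{-5/2}d\sigma>0$. So, in a level set, the rosettes considered form a discrete subset of each line $\sigma_-={\rm const}$. We conclude by Fubini's theorem. QED

\bigskip

{\bf 3. Why the curve is a conic}

In this section we fix a rosette $R$ such that the values $u_\pm=U(\sigma_\pm)$ are distinct. We set $\nu_\pm=U'(\sigma_\pm)/Y'(\sigma_\pm)$ and
$$z_-=\frac{U-u_--\nu_-Y}{u_+-u_-},\qquad z_+=\frac{u_+-U+\nu_+Y}{u_+-u_-}.$$
The function $z_-$ vanishes with its derivative at $\sigma_-$, and $z_-(\sigma_+)=1$. The same is true of $z_+$ with the ends exchanged. They are the equations of the two tangents to $\gamma$ at the ends of the chord. Consequently
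$$f=\frac{z_-z_+}{Y^2}$$
is bounded on $J$. We write $z_\pm=e_\pm Y+(\hbox{affine function of }U)$, with constants $e_\pm$, and we set $e=e_-e_+$.

{\bf The neighboring chords.} For small $\alpha$ and $\beta$, the function $\ell=Y-\alpha z_+-\beta z_-$ is the function $Y$ of a neighboring rosette $R'$, multiplied by $1-\alpha e_+-\beta e_-$. If the interval of $R'$ is contained in $J$, then
$$\int_J\ell_+^{-1/2}d\sigma=(1-\alpha e_+-\beta e_-)^{-1/2}\,\Theta(R').\eqno(3.1)$$
Here and below, $\ell_+^{c}$ means $\ell^c$ where $\ell>0$, and zero elsewhere.

Near $\sigma_-$ we use the coordinate $x=Y/z_+$, and we write $z_-/z_+=\varphi(x)$. Near $\sigma_+$ we use $\tilde x=Y/z_-$, and we write $z_+/z_-=\psi(\tilde x)$. The functions $\varphi$ and $\psi$ are $C^{1,1}$ and vanish with their derivatives at $0$. Let $x=p$ and $\tilde x=q$ be the turning points of $R'$. Then $(p,q)$ are local coordinates on the surface of rosettes, and $p=\alpha+\beta\varphi(p)$, $q=\beta+\alpha\psi(q)$. If $p$ and $q$ are $O(\delta)$, this gives
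$$\alpha=p-q\varphi(p)+O(\delta^5),\qquad\beta=q-p\psi(q)+O(\delta^5).\eqno(3.2)$$

{\bf The differences.} A {\it grid of size $\delta$} is a set of nine points $(p_i,q_j)=(i\epsilon_1,j\epsilon_2)$, where $i,j\in\{1,2,3\}$ and $\epsilon_1,\epsilon_2\in[\delta,2\delta]$. For $n=0,1,2$, let $D_n$ be the divided difference of order $n$ in $p$ and of order $n$ in $q$, taken on the nodes with $i,j\leq n+1$. We have $D_n(p^nq^n)=1$ and $|D_nG|=O(\delta^{-2n}\max|G|)$. Moreover $D_n$ kills any function which is a polynomial of degree less than $n$ in one of the two variables. With brackets for divided differences, the number
$$\kappa=\varphi[p_1,p_2,p_3]+\psi[q_1,q_2,q_3]$$
remains bounded as $\delta\to0$. We set
$$\Pi_0(X)=1,\qquad\Pi_1(X)=\frac34X,\qquad\Pi_2(X)=\frac{105}{64}X^2-\frac34\kappa X.$$
Then, uniformly for bounded $\xi_1$ and $\xi_2$,
$$D_n(1-\alpha\xi_1-\beta\xi_2)^{-1/2}=\Pi_n(\xi_1\xi_2)+O(\delta).\eqno(3.3)$$
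Indeed, let $w=\xi_1p+\xi_2q$. According to (3.2), the function to be differenced is
$$1+\frac w2+\frac{3w^2}8+\frac{5w^3}{16}+\frac{35w^4}{128}-\bigl(\xi_1q\varphi(p)+\xi_2p\psi(q)\bigr)\Bigl(\frac12+\frac{3w}4\Bigr)+O(\delta^5).$$
The cases $n=0$ and $n=1$ follow at once. The only terms not killed by $D_2$, apart from the remainder, are $\frac{105}{64}\xi_1^2\xi_2^2p^2q^2$ and $-\frac34\xi_1\xi_2\bigl(q^2\varphi(p)+p^2\psi(q)\bigr)$.

{\bf 3.1. Lemma.} For $n=0,1,2$, as the size of the grid tends to zero,
$$D_n\int_J\ell_+^{-1/2}d\sigma-\int_J\Pi_n(f)\,Y^{-1/2}d\sigma\longrightarrow0.$$

{\bf Proof.} We apply (3.3) with $\xi_1=z_+/Y$ and $\xi_2=z_-/Y$. The difference of the integrands tends to zero uniformly on the compact subsets of the interior of $J$. It is enough to prove that, for small $x\geq0$ and with a constant $K$ independent of $\delta$,
$$|D_n\ell_+^{-1/2}|\leq K\sum_i(x-p_i)_+^{-1/2}.\eqno(3.4)$$
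This and the symmetric estimate at $\sigma_+$ show that the contribution of the ends is uniformly small.

Near $\sigma_-$ we have
$$\ell=z_+\,(x-p)(1-\beta\chi),\qquad\chi=\frac{\varphi(x)-\varphi(p)}{x-p}.$$
The factor $z_+$ is close to 1 and does not depend on $(p,q)$. According to (3.2),
$$(1-\beta\chi)^{-1/2}=1+\frac\chi2\bigl(q-p\psi(q)\bigr)+\frac38\chi^2q^2+\frac5{16}\chi^3q^3+O(\delta^4).$$
So the divided difference of order $n$ in $q$ of this function is $Q_n+O(\delta^n)$, where
$$Q_0=1,\qquad Q_1=\frac\chi2,\qquad Q_2=\frac38\chi^2-\frac12\psi[q_1,q_2,q_3]\,p\chi+\frac5{16}(q_1+q_2+q_3)\chi^3.$$
Note that $Q_n$ is a polynomial in $(p,\chi)$ with bounded coefficients, whose monomials have degree at least $n$.

We now multiply by $(x-p)_+^{-1/2}$ and take the divided difference of order $n$ in $p$. The term $O(\delta^n)$ satisfies (3.4). If $x\leq12\delta$, then $p$ and $\chi$ are $O(\delta)$, so $Q_n$ is also $O(\delta^n)$. If $x>12\delta$, then for $p\in[0,6\delta]$ we have $x-p\geq x/2$ and $\chi=O(x)$. Moreover
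$$\partial_p\chi=\frac{\chi-\varphi'(p)}{x-p}=O(1),\qquad\partial_p^2\chi=\frac{2\partial_p\chi-\varphi''(p)}{x-p}=O(1/x),$$
the last relation holding almost everywhere. So $\partial_p^n\bigl((x-p)^{-1/2}Q_n\bigr)=O(x^{-1/2})$. The divided difference has the same bound, which gives (3.4). QED

{\bf 3.2. Proposition.} Suppose that $R$ is a density point of a level set of $\Theta$, and that $U(\sigma_-)\neq U(\sigma_+)$. Then there are polynomials $L\neq0$ and $P$, of degrees at most 1 and 2, such that on a neighborhood of $J$
$$L(U)\,\varpi=P(U).\eqno(3.5)$$

{\bf Proof.} By density, the pairs $(\epsilon_1,\epsilon_2)\in[\delta,2\delta]^2$ for which a node of the grid is outside the level set have measure $o(\delta^2)$. So the level set contains grids of arbitrarily small size. On such a grid, $\Theta(R')=\Theta(R)$ in (3.1). We apply $D_1$ and $D_2$ to (3.1), with Lemma 3.1 on the left and (3.3) on the right. Let $dm=Y^{-1/2}d\sigma/\Theta(R)$, which is a probability measure on $J$. We obtain successively
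$$\int f\,dm=e,\qquad\int f^2dm=e^2.$$
The variance of $f$ is zero. So $z_-z_+=eY^2$ on $J$. The terms in $Y^2$ cancel, and there remains
$$(U-u_-)(u_+-U)=Y\,L(U),\qquad L(U)=\nu_-(u_+-U)-\nu_+(U-u_-).$$
We have $L\neq0$, since $U$ takes more than two values. This is (3.5) on $J$.

Finally, $(\sigma_-,\sigma_+)$ are local coordinates. So the level set has another density point, close to $R$, whose interval contains $J$ in its interior. We apply the above result to that rosette. QED

\bigskip

{\bf 4. The apsidal angle on a conic}

Let $R$ be a rosette with $U(\sigma_-)\neq U(\sigma_+)$. Suppose that (3.5) holds on a compact interval $J'$ containing $J$ in its interior. We shrink $J'$ so that $Y<0$ on $J'\setminus J$. There are two cases.

{\bf 4.1. The irreducible case.} If $L$ and $P$ have no common root, then $L(U)$ does not vanish on $J'$, and $\varpi=\varpi_0(U)$ with $\varpi_0=P/L$. The function $a+bu-\varpi_0(u)$ vanishes at $U(\sigma_\pm)$ and is positive in between. So $\varpi_0$ is a Darboux function, and $\varpi_0''>0$ on $U(J')$. For each of Darboux's two families we define a variable $v$ and a function $N>0$:
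$$\begin{array}{lll}
\varpi_0=a_0u^2+a_1u+a_2,&v=u,&N^2=a_0,\\[3pt]
\varpi_0=a_0(u-u_0)+a_1+a_2/(u-u_0),\quad&v=1/(u-u_0),\quad&N^2=a_2(u-u_0).
\end{array}$$
Let $s<t$ be the values of $v$ at the turning points. They are local coordinates on the surface of rosettes. In both families
$$Y=N^2(v-s)(t-v),\qquad N^2dv^2=\tfrac12\varpi_0''\,du^2.\eqno(4.1)$$
We define $\lambda$ as {\it the image of the measure $d\sigma/N$ on $J'$ by the map $\sigma\mapsto v$}. Since the turning points are simple zeros of $Y$, this map is a local diffeomorphism at $\sigma_\pm$. No other point of $J'$ has image $s$ or $t$. So $\lambda$ has a continuous density near $s$ and near $t$. For $R$ and the nearby rosettes, $\Theta=\pi W(s,t)$, where
$$W(s,t)=\frac1\pi\int k_{s,t}\,d\lambda,\qquad k_{s,t}(v)=(v-s)_+^{-1/2}(t-v)_+^{-1/2}.\eqno(4.2)$$
If $U$ is a coordinate, then $\lambda=g(v)\,dv$, and by (2.1) and (4.1) the metric tensor is (1.1) with $g(v)$ in place of $\mu$.

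{\bf 4.2. The reducible case.} If $L$ and $P$ have a common root $u_0$, then for some constants $c$ and $\varpi_c$ we have on $J'$
$$(U-u_0)\bigl(\varpi-\varpi_c-c(U-u_0)\bigr)=0.\eqno(4.3)$$
So $\gamma$ runs on two lines. The ends of the chord are not both on the first line, since $U(\sigma_-)\neq U(\sigma_+)$. They are not both on the second line, since $Y$ would vanish on this line, and thus near one of the turning points.

Consequently $\gamma$ leaves one line for the other, and this happens at the intersection of the lines. Let $\sigma_c$ be the last value such that $\gamma([\sigma_-,\sigma_c])$ is contained in the line of $\gamma(\sigma_-)$. It is interior to $J$. The vector $\gamma'(\sigma_c)$ is parallel to both lines, so it is zero.

We set $Z=Y(\sigma_c)=a+bu_0-\varpi_c>0$ and $\zeta=(c-b)/Z$. These are local coordinates on the surface of rosettes, and the variables separate:
$$\Theta=A(Z)+Z^{-1/2}B(\zeta),\eqno(4.4)$$
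$$A(Z)=\int_{U=u_0}(Z-\varpi+\varpi_c)_+^{-1/2}d\sigma,\qquad B(\zeta)=\int_{U\neq u_0}\bigl(1-\zeta(U-u_0)\bigr)_+^{-1/2}d\sigma.$$
The integrals are taken over subsets of $J'$, and $B(\zeta)>0$.

\bigskip

{\bf The level sets of $W$.} In the next three statements, $\lambda$ is any finite real measure on a bounded interval, with a continuous density on two disjoint open intervals $I_1<I_2$. The function $W$ defined by (4.2) is continuous on $I_1\times I_2$. It is identically $\mu$ if $\lambda=\mu\,dv$.

{\bf 4.3. Lemma.} Fix $s_0\in I_1$. Let $S\subset I_2$ be a set such that, for each $t\in S$, the point $s_0$ is a density point of $\{s:W(s,t)=\mu\}$. Then $W(s_0,\cdot)=\mu$ between any two accumulation points of $S$ in $I_2$. The same is true with $s$ and $t$ exchanged.

{\bf Proof.} By subtracting $\mu\,dv$ and translating, we may assume $\mu=0$ and $s_0=0$. We set $\tau=1/t$ and
$$w(s,\tau)=\pi\sqrt t\,W(s,t)=\int(v-s)_+^{-1/2}(1-\tau v)_+^{-1/2}d\lambda(v).$$
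Let $n\geq1$, and let $\Delta$ be the divided difference of order $n$ in $\tau$ at $n+1$ distinct points of $1/S$. For $0\leq j\leq n$, the function
$$K_j(v)=\Delta\bigl(\tau^{n-j}(1-\tau v)_+^{-1/2}\bigr)$$
is $O(v^j)$ as $v\to0$, because $\Delta$ kills the polynomials of degree less than $n$.

By density, there are arbitrarily small $\epsilon>0$ such that $w$ vanishes at $s=\epsilon,2\epsilon,\dots,(j+1)\epsilon$ for each of the $n+1$ nodes $\tau$. So $\int(v-s)_+^{-1/2}K_j\,d\lambda$ vanishes at these values of $s$. We take its divided difference of order $j$ in $s$ and let $\epsilon\to0$. The part $v\leq2(j+1)\epsilon$ contributes $O(\epsilon^{1/2})$. On the other part the integrand is dominated by a multiple of $v^{-j-1/2}|K_j|$. Thus
$$\int_{v>0}v^{-j-1/2}K_j\,d\lambda=0.$$
We multiply by $(-1)^{n-j}\binom nj$ and sum over $j$. This gives
$$\int_{v>0}v^{-n-1/2}\,\Delta\bigl((1-\tau v)_+^{n-1/2}\bigr)\,d\lambda=0.$$
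The $n$-th derivative in $\tau$ of $(1-\tau v)_+^{n-1/2}$ is a nonzero constant times $v^n(1-\tau v)_+^{-1/2}$. A divided difference of order $n$ is the integral of the $n$-th derivative against a bounded kernel (Peano's formula). So, by Fubini's theorem, $\Delta w_n=0$, where $w_n$ is an $n$-fold primitive of $w(0,\cdot)$.

As the nodes are arbitrary, $w_n$ coincides on $1/S$ with a polynomial of degree less than $n$, which we subtract. By Rolle's theorem, $w_n,w_n',\dots,w_n^{(n-1)}$ now vanish at each accumulation point of $1/S$. Integration by parts shows that, between two such points, $w(0,\cdot)$ is orthogonal to the polynomials of degree less than $n$. This holds for all $n$, so $w(0,\cdot)$ vanishes there. The last claim follows by changing $v$ into $-v$. QED

{\bf 4.4. Proposition.} Almost every point of the set $\{W=\mu\}$ is interior to this set.

{\bf Proof.} For almost every $(s,t)$ in the set, $s$ is a density point of the section at $t$. Recall that all the points of a subset of $I_1$ or $I_2$, except countably many, lie strictly between two accumulation points of this subset. So, by Lemma 4.3, almost every point of the set belongs to a product $S_1\times I_3$, where $I_3\subset I_2$ is an open interval with rational ends and $S_1=\{s:W(s,\cdot)=\mu\hbox{ on }I_3\}$.

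We apply the Lemma again, with $s$ and $t$ exchanged, to each $t\in I_3$ and to the set $S_1$. We get $W=\mu$ on $I_4\times I_3$, where the open interval $I_4$ contains all the points of $S_1$ except countably many. QED

{\bf 4.5. Proposition.} We have $W=\mu$ in a neighborhood of $(s,t)$ if and only if there is a real distribution $\eta$, with compact support in the open interval $(s,t)$, such that
$$\lambda=\mu\,dv+H\eta\quad\hbox{in a neighborhood of }[s,t].\eqno(4.5)$$
This distribution is unique.

{\bf Proof.} It is classical that $Hk_{s,t}=0$ on $(s,t)$ (see [Tri], \S 4.3). The singular supports of $\eta$ and $k_{s,t}$ are disjoint. So (4.5) implies
$$\pi W=\pi\mu-\langle\eta,Hk_{s,t}\rangle=\pi\mu,$$
at $(s,t)$ and at the nearby points.

For the converse, consider
$$\Xi_{s,t}(z)=\frac{\sqrt{(z-s)(z-t)}}{\pi}\int\frac{k_{s,t}(v)}{z-v}\,d\lambda(v),$$
where the root is equivalent to $z$ at infinity. This function is holomorphic on the Riemann sphere minus $[s,t]$, and its value at infinity is $W(s,t)$. The distribution $\rho=(t-v)_+^{-1/2}$ satisfies $(t-v)\partial_t\rho=-\rho/2$. Hence, for large real $z$,
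$$\partial_t\Bigl(\frac{(z-t)^{1/2}\rho}{z-v}\Bigr)=(z-t)^{-1/2}\,\partial_t\rho.$$
This and the symmetric identity give, in the sense of distributions,
$$\partial_t\Xi_{s,t}(z)=\sqrt{\frac{z-s}{z-t}}\;\partial_tW,\qquad\partial_s\Xi_{s,t}(z)=\sqrt{\frac{z-t}{z-s}}\;\partial_sW.$$
If $W=\mu$ on a neighborhood of $(s,t)$, all the nearby functions $\Xi_{s',t'}$ are thus restrictions of a single function $\Xi$. It is holomorphic outside $[s+\epsilon,t-\epsilon]$ for some $\epsilon>0$. It is real on the rest of the real axis, it is $O(1/|{\rm Im}\,z|)$ near the interval, and $\Xi(\infty)=\mu$. So it has distributional boundary values ([H\"or], \S 3.1), and
$$\Xi(z)=\mu+\frac1\pi\Bigl\langle\eta(x),\frac1{z-x}\Bigr\rangle,\eqno(4.6)$$
where $-2i\eta$ is its jump across the real axis. The distribution $\eta$ is real and supported in $[s+\epsilon,t-\epsilon]$.

By (4.6), the half-sum of the two boundary values of $\Xi$ is $\mu+H\eta$. Now take $s'<s$ and $t'>t$ close to $s$ and $t$. By Plemelj's formulas, the boundary values of $\Xi_{s',t'}$ on $(s',t')$ are $\lambda\pm i\,k_{s',t'}^{-1}H(k_{s',t'}\lambda)$. Their half-sum is $\lambda$, which proves (4.5).

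Finally, if (4.5) holds, the function (4.6) coincides with the density of $\lambda$ near $t$. This determines it, and its jump determines $\eta$. QED

\bigskip

{\bf 5. The classification}

{\bf 5.1. Theorem.} Consider a central Lagrangian of class $C^{1,1}$. Outside a set of measure zero in the phase space, every periodic solution is a rosette, with $\Theta=\pi\mu$ and $\mu\in\Q$, which is in one of the following cases.

$(i)$ The force function is constant on $J$.

$(ii)$ In a neighborhood of $J$ we have $\varpi=\varpi_0(U)$, where $\varpi_0$ is a Darboux function. The measure $\lambda$ of 4.1 is $\mu\,dv+H\eta$ in a neighborhood of $[s,t]$, where $\eta$ is a real distribution with compact support in $(s,t)$.

$(iii)$ The rosette is in the reducible case 4.2. There is a constant $B_0$ such that its coordinates $Z$ and $\zeta$ are density points of the respective sets
$$\{Z:A(Z)=\pi\mu-B_0Z^{-1/2}\},\qquad\{\zeta:B(\zeta)=B_0\}.\eqno(5.1)$$

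Conversely, let $\mu\in\Q$. A rosette satisfying $(ii)$ is interior to the set of periodic solutions, and a rosette satisfying $(iii)$ is a density point of this set.

{\bf Proof.} By \S 2 it is enough to consider one of the countably many level sets $\Theta=\pi\mu$, $\mu\in\Q$. By Lemma 2.3, almost every rosette of this set with $U(\sigma_-)=U(\sigma_+)$ is in case $(i)$. Almost every other one is a density point $R$, to which Proposition 3.2 applies. It is enough to prove the statement in a neighborhood of such an $R$, since countably many of these neighborhoods cover all such points.

In the irreducible case, Propositions 4.4 and 4.5 show that almost every point of the level set near $R$ is in case $(ii)$.

In the reducible case, (4.4) shows that the level set near $R$ is the union, over all $B_0$, of the products of the two sets (5.1). Only countably many values of $B_0$ give a second factor of positive measure. The other products have a null union, since for each $Z$ at most one $B_0$ occurs. In each of the remaining products, almost every point is in case $(iii)$.

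The converse follows from Proposition 4.5 and from (4.4). QED

In case $(iii)$ the force function is constant near one turning point. This gives the following.

{\bf 5.2. Corollary.} If $U$ is constant on no interval, the set of periodic solutions is the union of an open set and a set of measure zero.

{\bf 5.3. Remark.} The description by Darboux inversions extends to case $(ii)$. In the first family of 4.1, $\lambda=\mu\,dv$ is the Kepler problem in constant curvature ([AlZ], 8.2), and $\eta$ deforms the radial part of its metric tensor. In the second family, add a constant to $U$ so that $u_0=0$. Consider the Darboux inverse $|U|T+1/U$ ([AlZ], Definition 6.7). Its force function is $v$. The function $\varpi$ becomes $\varpi/|U|=\pm(a_2v^2+a_1v+a_0)$, with leading coefficient $|a_2|$, and $d\sigma$ becomes $|U|^{-1/2}d\sigma$. So the inverse belongs to the first family and has the same measure $\lambda$. The inversion is an involution. Consequently {\it each Lagrangian of case $(ii)$ is, up to a constant, a deformed Kepler problem or a Darboux inverse of one.}

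{\bf 5.4. Examples of case $(ii)$.} Take any Darboux Lagrangian with rational $\mu$, and any nonzero smooth $\eta$ with compact support in the interval $(s,t)$ of one of its rosettes, such that $|H\eta|<\mu$. Replace $\mu$ by $\mu+H\eta(v)$ in (1.1). The new Lagrangian is $C^\infty$. Every rosette whose interval $(s,t)$ contains the support of $\eta$ is periodic. By (4.6), $H\eta$ is not constant on any interval outside this support. So the new Lagrangian is not a Darboux Lagrangian, even near the turning points of these rosettes. The Kepler problem, where $\varpi_0=u^2$ and $\mu=1$, gives (1.2).

{\bf 5.5. An example of case $(iii)$.} Let $B_1$ and $B_2$ be smooth non-decreasing functions on $(0,+\infty)$, both equal to $1/\log(1/x)$ near $0$, such that $B_1(x)=\pi\sqrt x-1$ and $B_2(x)=1$ for $x\geq1$. The functions
$$M_i(x)=\frac1\pi\int_0^1\frac{B_i(x\theta)\,d\theta}{\sqrt{\theta(1-\theta)}}$$
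are smooth, with $M_i'>0$. For small $x$ they are smooth functions of $y=1/\log(1/x)$, up to $y=0$, of the form $y+O(y^2)$. So their inverses $F_i$ extend to $0$ as smooth flat functions. By Abel's inversion formula,
$$\int_{\sigma>0}\bigl(1-F_i(\sigma)/x\bigr)_+^{-1/2}d\sigma=B_i(x).$$
We set $U=0$, $\varpi=1+F_1(-\sigma)$ for $\sigma\leq0$, and $U=-F_2(\sigma)$, $\varpi=1$ for $0\leq\sigma<1$. This $C^\infty$ system is a cap without force, attached to a cylinder with an axial force. With $Z=a-1$ we have
$$\Theta=Z^{-1/2}\bigl(B_1(Z)+B_2(Z/b)\bigr).$$
So $\Theta=\pi$ on the open set $Z>\max(1,b)$.

{\bf 5.6. Remark.} Case $(i)$ is the geodesic problem, which Darboux also treated separately. There $\Theta$ depends on one variable only, and the closed geodesics are governed by a single Abel equation. Its solutions depend on an arbitrary function, as in the examples of Tannery and Zoll (see [Bes], chapter 4).

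\bigskip

{\bf 6. When Darboux's list is complete}

Let $R$ be a rosette, and let $y_*>0$ be the smallest critical value of $Y$ on $J$. For $0\leq y<y_*$, the function $Y-y$ defines a rosette $R_y$, whose interval is $J_y=\{\sigma\in J:Y\geq y\}$.

{\bf 6.1. Lemma.} Suppose that $\Theta$ is constant in a neighborhood of each $R_y$. Then, on $J$, either $U$ is constant or the Lagrangian is a Darboux Lagrangian with parameter $\Theta/\pi$.

{\bf Proof.} The angle $\Theta(R_y)$ does not depend on $y$. Let $\sigma_0\in J$ be a critical point of $Y$ with value $y_*$. If there were another critical point in $J$, the segment joining the two would be contained in every $J_y$. On this segment we would have $0<Y-y\leq y_*-y+K(\sigma-\sigma_0)^2$. So $\Theta(R_y)$ would tend to infinity as $y\to y_*$. Thus $\sigma_0$ is the only critical point, and $J_y$ shrinks to $\sigma_0$.

If $U(\sigma_-)=U(\sigma_+)$, then $U$ is constant on $J$ by Lemma 2.3. Otherwise Proposition 3.2 applies, and formula (4.2) or (4.4) is valid near each $R_y$.

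In the reducible case, $\sigma_c$ is a critical point of $Y$, so $\sigma_c=\sigma_0$ and the coordinate $Z$ of $R_y$ is $y_*-y$. By (4.4), $B$ is locally constant along the family, so it is a constant $B_0>0$. Then $\Theta(R_y)\geq B_0(y_*-y)^{-1/2}$, which is impossible.

In the irreducible case, Proposition 4.5 applies to each $R_y$. By uniqueness, $\eta$ is locally independent of $y$, hence independent of $y$. So it is supported at the single point $v(\sigma_0)$. If $\eta\neq0$, then $H\eta$ has a pole at this point, which is impossible since $\lambda$ is a finite measure. Thus $\lambda=\mu\,dv$.

The map $\sigma\mapsto v$ has no critical point on $J$. Indeed, an interval of length $\epsilon$ around such a point would be sent into an interval of length $o(\epsilon)$, whose $\lambda$-measure would be at least a constant times $\epsilon$. So $U$ is a coordinate, and the metric tensor is (1.1). QED

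{\bf 6.2. Theorem.} Suppose that the metric tensor is real analytic and that $U$ is $C^{1,1}$. Then almost every periodic solution sweeps an annulus on which either $U$ is constant, or the Lagrangian is a Darboux Lagrangian with rational parameter.

{\bf Proof.} Here $\varpi$ is an analytic function of $\sigma$. As in the proof of Theorem 5.1, we need only consider a density point $R$ of a level set, with $U(\sigma_-)\neq U(\sigma_+)$. Then $\varpi(\sigma_-)\neq\varpi(\sigma_+)$, so $\varpi$ is constant on no interval.

We claim that $U$ is analytic near each interior point of $J'$ where $\gamma'\neq0$. In the reducible case, $\gamma$ remains on one of the two lines near such a point. So $U$ is constant, or $U=u_0+(\varpi-\varpi_c)/c$ with $c\neq0$. In the irreducible case, the claim is clear if $\varpi_0'(U)\neq0$. Otherwise $U'\neq0$, and $\varpi_0-\min\varpi_0=w^2$ for an analytic local coordinate $w(u)$. The $C^1$ function $w(U(\sigma))$ has a simple zero and an analytic square, so it is analytic. The claim is proved.

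At a turning point, $\gamma'\neq0$. So $\Theta$ is an analytic function of $(a,b)$ near each $R_y$. It is constant on a set of positive measure in every neighborhood of $R=R_0$. By analytic continuation it is constant near each $R_y$, and Lemma 6.1 applies. QED

{\bf 6.3. Corollary.} Let $U(r)$ be a force function of class $C^{1,1}$ on an annulus of the Euclidean plane. For almost every periodic solution there is an $m>0$ such that, on the annulus swept by this solution, $U$ is $m/r$ or $-mr^2$ up to a constant. In particular, if $U$ has neither of these forms on any interval, the periodic solutions have measure zero.

{\bf Proof.} Here we may take $\sigma=1/r$, and $\varpi=\sigma^2$. A constant $U$ gives no rosette. For a Darboux Lagrangian, $\varpi_0(u)=\sigma^2$ and $d\sigma^2=\frac12\mu^2\varpi_0''du^2$ give $\varpi_0'^2=2\mu^2\varpi_0\varpi_0''$. The solutions of this equation are powers of $|u-u_0|$ or exponentials. The only Darboux functions among them are $a_0(u-u_0)^2$ and $a_2/(u-u_0)$. The existence of a rosette fixes the sign of $m$. QED

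{\bf 6.4. Theorem.} Suppose that a central Lagrangian of class $C^{1,1}$ has a parallel solution, with $C\neq0$, which has a neighborhood in the phase space consisting of periodic solutions. Then, on an annulus around this parallel, either $U$ is constant or the Lagrangian is a Darboux Lagrangian with rational parameter. If the parallel is an equator, the first alternative holds.

{\bf Proof.} Let $\sigma_0$, $b_0$ and $Y_0$ correspond to the parallel solution, so that $Y_0(\sigma_0)=Y_0'(\sigma_0)=0$. For small $\epsilon$, the solutions through $\sigma_0$ with $|b-b_0|<\epsilon$ and $0<Y(\sigma_0)<\epsilon$ are periodic. They form a connected open set of rosettes. On this set $\Theta$ is continuous with values in $\pi\Q$, so it is constant.

Let $R$ be the rosette of this set with function $Y_0+\epsilon/2$. Then $y_*\leq\epsilon/2$, so all the $R_y$ belong to the set, and Lemma 6.1 applies. On an equator $\varpi'(\sigma_0)=0$, so $U'(\sigma_0)=0$ and $U$ is not a coordinate. QED

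\bigskip

{\bf 7. Timeline of the hypotheses}

1873. Bertrand [Ber] treats the plane. The bounded orbits are assumed to be closed.

1877. Darboux [Da1] treats analytic surfaces of revolution, by an expansion at a circular orbit.

1992. Perlick [Per] studies the question for static spherically symmetric spacetimes.

2012. Zagryadski\v{\i}, Kudryavtseva and Fedoseev [ZKF] treat the smooth surfaces without equators. They show that five versions of Bertrand's hypothesis are equivalent there. Zagryadski\v{\i} [Zag] later treats the Lorentzian case.

2015--2020. Kudryavtseva and Fedoseev ([KF1], [KF3]) allow equators. They classify several classes of systems, including those whose nonsingular bounded orbits are all closed.

2022. Albouy and Zhao [AlZ] explain Darboux's list by the Darboux inversion. Fedoseev [Fed] records as unsolved the case of the locally Bertrand systems with equators. Theorem 6.4 describes these systems near each of their strongly stable circular orbits.

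2024. Asselle and Baranzini [AsB] study rotationally invariant deformations of the Kepler problem whose orbits are closed on one or several energy levels. Like (1.2), their examples are obtained by non-analytic changes of the metric tensor. An energy level has measure zero, so their hypothesis and ours are of different natures.

\bigskip

{\bf REFERENCES}

\noindent[AlZ] A. Albouy, L. Zhao, Darboux inversions of the Kepler problem, Regular and Chaotic Dynamics, 27 (2022), pp.\ 253--280; arXiv:2201.00808

\noindent[AsB] L. Asselle, S. Baranzini, On the Zoll deformations of the Kepler problem, arXiv:2408.14191 (2024)

\noindent[Ber] J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, Comptes Rendus Acad.\ Sci.\ Paris, 77 (1873), pp.\ 849--853

\noindent[Bes] A.L. Besse, {\it Manifolds all of whose geodesics are closed}, Springer (1978)

\noindent[Da1] G. Darboux, \'Etude d'une question relative au mouvement d'un point sur une surface de r\'evolution, Bull.\ Soc.\ Math.\ France, 5 (1877), pp.\ 100--113

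\noindent[Fed] D.A. Fedoseev, On certain properties of pseudo-Riemannian Bertrand manifolds, arXiv:2212.01922 (2022)

\noindent[FeK] J. F\'ejoz, L. Kaczmarek, Sur le th\'eor\`eme de Bertrand (d'apr\`es Michael Herman), Ergodic Theory and Dynamical Systems, 24 (2004)

\noindent[Hen] M. H\'enon, L'amas isochrone, Annales d'Astrophysique, 22 (1959), p.\ 126

\noindent[H\"or] L. H\"ormander, {\it The analysis of linear partial differential operators I}, Springer (1983)

\noindent[KF1] E.A. Kudryavtseva, D.A. Fedoseev, Mechanical systems with closed orbits on manifolds of revolution, Sbornik: Mathematics, 206 (2015), pp.\ 718--737

\noindent[KF3] E.A. Kudryavtseva, D.A. Fedoseev, Superintegrable Bertrand natural mechanical systems, Journal of Mathematical Sciences, 248 (2020), pp.\ 409--429

\noindent[OrR] R. Ortega, D. Rojas, A proof of Bertrand's theorem using the theory of isochronous potentials, arXiv:1801.03081 (2018)

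\noindent[Per] V. Perlick, Bertrand spacetimes, Class.\ Quantum Grav., 9 (1992), pp.\ 1009--1021

\noindent[RaP] P. Ramond, J. Perez, The geometry of isochrone orbits: from Archimedes' parabolae to Kepler's third law, arXiv:2003.13456 (2020)

\noindent[Tri] F.G. Tricomi, {\it Integral equations}, Interscience (1957)

\noindent[Zag] O.A. Zagryadski\v{\i}, Bertrand surfaces with a pseudo-Riemannian metric of revolution, Moscow Univ.\ Math.\ Bull., 70 (2015), pp.\ 49--52

\noindent[ZKF] O.A. Zagryadski\v{\i}, E.A. Kudryavtseva, D.A. Fedoseev, A generalization of Bertrand's theorem to surfaces of revolution, Sbornik: Mathematics, 203 (2012), pp.\ 1112--1150

\end{document}
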